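\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\End}{\operatorname{\sf End}}
\newcommand{\Mat}{\mathsf{Mat}}
\newcommand{\sgn}{\operatorname{\sf sgn}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\sym}[1]{\mathfrak{S}_{#1}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\title{Affine nilCoxeter algebras as rings of polynomial matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

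\begin{document}

\begin{abstract}
Benson and Lim have shown that the nilCoxeter algebra of type
$\tilde A_{n-1}$ over a field $k$ is prime, Noetherian and of PI degree
$n!$, that its simple modules are finite dimensional, and that the largest
of them have dimension $n!$ when $k$ is algebraically closed. We give a
short proof. The algebra acts faithfully on the free
$k[X_1,\dots,X_{n-1}]$-module whose basis is the set of orderings of
$\bZ/n$. Its image contains the scalars $X_j^n$ and a monomial multiple of
every matrix unit, and the theorem is read off from these two facts.
\end{abstract}

\keywords{Affine nilCoxeter algebra, affine permutation, prime ring,
PI degree, simple module}
\subjclass[2020]{16R20 (primary), 05E10, 20F55 (secondary)}
\maketitle

\section{Introduction}

The affine nilCoxeter algebra $A=\mcN(\tilde A_{n-1})$ has a basis indexed
by the affine Weyl group. Two basis elements multiply as in the group if
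their lengths add, and have product zero if not. The algebra is familiar
from affine Schubert calculus~\cite{Lam06,Lam08,LS}, and its simple modules
were recently investigated by Benson and Lim~\cite{BL}. This note gives a
new proof of their main theorem, which we state together with the value of
the PI degree and a bound valid over any field.

\begin{theorem}[{\cite[Theorem~1.1 and \S7]{BL}}]\label{th:main}
Let $k$ be any field, let $n\ge 2$, and let $A=\mcN(\tilde A_{n-1})$ over $k$.
\begin{enumerate}
\item The algebra $A$ is affine, is left and right Noetherian, and
satisfies a polynomial identity.
\item All simple $A$-modules have finite dimension over $k$.
\item The algebra $A$ is prime, and its PI degree is $n!$.
\item Each simple $A$-module has dimension at most $n!$ over some finite
extension field of $k$ acting by endomorphisms, and there is an absolutely
simple module of dimension $n!$ over $k$. In particular, for $k$
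algebraically closed the largest dimension of a simple module is $n!$.
\end{enumerate}
\end{theorem}

The proof in~\cite{BL} analyses case by case when lengths add, finds the
minimal primes of a commutative subalgebra, determines the centre, develops
a theory of weights, and ends with the Artin--Procesi theorem. We replace
these steps by one explicit representation.

\begin{theorem}\label{th:matrix}
The algebra $A$ is isomorphic to a subalgebra of
$\Mat_{n!}(k[X_1,\dots,X_{n-1}])$ that contains
\begin{enumerate}
\item[(a)] the scalar matrices $X_1^nI,\dots,X_{n-1}^nI$, and
\item[(b)] a monomial multiple of each matrix unit.
\end{enumerate}
\end{theorem}

Property (a) makes the whole matrix ring a finitely generated module over a
central subalgebra of $A$, which gives the finiteness statements. Property
(b) gives primeness, and on setting every $X_j=1$ it gives a simple module
of dimension $n!$. Besides the standard basis of $A$, the only results we
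quote are Hilbert's basis theorem, the Nullstellensatz, the density theorem
and the Amitsur--Levitzki theorem.

The ingredients have precedents. Finiteness over the centre is known for
generic Hecke algebras, by work of Vign\'eras~\cite{Vig} and
Schmidt~\cite[\S2.7]{Sch}. Our crossing numbers are Shi's coordinates on the
affine Weyl group~\cite{Shi}. The representation is a polynomial, nilCoxeter
version of Lusztig's periodic module~\cite{Lus80}. It is closely related to
the action of $A$ on the homology of the affine Grassmannian, where
translations factor out of Schubert classes~\cite{LS,Mag}. Hivert, Schilling
and Thi\'ery~\cite{HST} studied a similar action of the affine $0$-Hecke
algebra on the finite Weyl group. Benkart and Meinel~\cite{BM} used a
faithful action on particle configurations to study the centre of the
nilTemperley--Lieb quotient of $A$. The elements that we use for (a) and (b)
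both occur in~\cite{BL}. What is added here is a choice of monomials for
which (a) and (b) are immediate, and the deduction of
Theorem~\ref{th:main} from them.

Section~\ref{se:W} contains the two lemmas that we need about the affine
Weyl group. Theorem~\ref{th:matrix} is proved in Section~\ref{se:N}, and
Theorem~\ref{th:main} in Section~\ref{se:modules}. The remaining sections
play no part in the proof. They recover the centre of $A$ from the matrices,
and display the cases $n=2$ and $n=3$.

\section{\texorpdfstring{The affine Weyl group $W(\tilde A_{n-1})$}
{The affine Weyl group}}\label{se:W}

We use the usual model of $W=W(\tilde A_{n-1})$, see~\cite[\S8.3]{BB}. Its
elements are the bijections $w\colon\bZ\to\bZ$ such that $w(a+n)=w(a)+n$ for
all $a$, and such that the numbers $w(a)-a$ sum to zero over a set of
residues modulo $n$. The Coxeter generator $w_i$, for $0\le i\le n-1$,
exchanges $i+mn$ with $i+1+mn$ for all $m\in\bZ$. We write $\ell$ for the
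length function. The group $W$ also acts on $\bZ/n$.

For $w\in W$ and integers $a\not\equiv b\pmod n$, define the
\emph{crossing number}
\[ c_w(a,b)=\left\lfloor\frac{w(b)-w(a)}{n}\right\rfloor
-\left\lfloor\frac{b-a}{n}\right\rfloor . \]
It depends only on the residues of $a$ and $b$. Since
$\lfloor -x\rfloor=-1-\lfloor x\rfloor$ for $x\notin\bZ$, we have
$c_w(b,a)=-c_w(a,b)$. Cancelling the middle terms gives
\begin{equation}\label{eq:cocycle}
c_{uv}(a,b)=c_u(v(a),v(b))+c_v(a,b).
\end{equation}

The first lemma is Shi's length formula~\cite[Lemma~4.2.2]{Shi}. We include
a proof for completeness.

\begin{lemma}\label{le:length}
We have $\ell(w)=\sum|c_w(a,b)|$, summed over the two-element subsets
$\{a,b\}$ of $\bZ/n$.
\end{lemma}
\begin{proof}
Call the sum $L(w)$. We have $c_{w_i}(i,i+1)=-1$. On every other subset
$c_{w_i}$ vanishes, because $w_i$ changes $b-a$ by at most one and neither
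value is divisible by $n$. So by~\eqref{eq:cocycle},
\[ L(ww_i)-L(w)=|c_w(i,i+1)+1|-|c_w(i,i+1)|, \]
which is $1$ if $w(i)<w(i+1)$ and $-1$ otherwise. Hence $L\le\ell$. The
identity is the only increasing element of $W$, so any other $w$ has
$L(ww_i)=L(w)-1$ for some $i$. Induction on $L(w)$ gives $\ell\le L$.
\end{proof}

\begin{definition}
An \emph{ordering} is a list $\ba=(a_1,\dots,a_n)$ containing each element
of $\bZ/n$ once. We put $w\ba=(w(a_1),\dots,w(a_n))$, and we say that $w$
\emph{fits} $\ba$ if
\[ c_w(a_i,a_j)\ge 0\qquad\text{for all } i<j. \]
\end{definition}

\begin{lemma}\label{le:fit}
Let $u,v,w\in W$, and let $\ba$ be an ordering.
\begin{enumerate}
\item The element $v$ fits $\ba$ and $u$ fits $v\ba$ if and only if $uv$
fits $\ba$ and $\ell(uv)=\ell(u)+\ell(v)$.
\item The element $w$ fits at least one ordering.
\item The element $w$ is determined by $w\ba$ and the numbers
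$c_w(a_j,a_{j+1})$, $1\le j\le n-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For $i<j$, put $p=c_u(v(a_i),v(a_j))$ and $q=c_v(a_i,a_j)$, so that
$p+q=c_{uv}(a_i,a_j)$. By Lemma~\ref{le:length}, the lengths add exactly
when $|p+q|=|p|+|q|$ for all $i<j$. Now $p,q\ge 0$ holds if and only if
$p+q\ge0$ and $|p+q|=|p|+|q|$.

(2) List $1,\dots,n$ as $b_1,\dots,b_n$ with $w(b_1)<\dots<w(b_n)$. For
$i<j$, the first integer part in $c_w(b_i,b_j)$ is at least zero and the
second is at most zero.

(3) Represent the $a_j$ by integers. The data give both the remainder and
the quotient of $w(a_{j+1})-w(a_j)$ on division by $n$. These differences,
together with $\sum_jw(a_j)=\sum_ja_j$, determine every $w(a_j)$.
\end{proof}

\section{The affine nilCoxeter algebra}\label{se:N}

The algebra $A$ has generators $Y_0,\dots,Y_{n-1}$, subject to $Y_i^2=0$ and
the braid relations of $W$. Put $Y_w=Y_{i_1}\cdots Y_{i_m}$ for any reduced
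word $w=w_{i_1}\cdots w_{i_m}$. It is standard that the $Y_w$ are well
defined and form a $k$-basis of $A$, with
\[ Y_uY_v=\begin{cases}Y_{uv}&\text{if }\ell(uv)=\ell(u)+\ell(v),\\
0&\text{otherwise.}\end{cases} \]
This is the generic algebra of~\cite[\S7.1]{Hum} with all parameters zero.

Let $S=k[X_1,\dots,X_{n-1}]$, and let $V$ be the free $S$-module with one
basis element $e_\ba$ for each of the $n!$ orderings $\ba$. Let $Y_w$ act
$S$-linearly on $V$ by
\begin{equation}\label{eq:action}
Y_we_\ba=\begin{cases}
X_1^{c_w(a_1,a_2)}X_2^{c_w(a_2,a_3)}\cdots
X_{n-1}^{c_w(a_{n-1},a_n)}\,e_{w\ba}&\text{if $w$ fits $\ba$,}\\
0&\text{otherwise.}\end{cases}
\end{equation}

\begin{proposition}\label{pr:faithful}
Formula~\eqref{eq:action} makes $V$ a faithful $A$-module.
\end{proposition}
\begin{proof}
The identity element acts as the identity. By Lemma~\ref{le:fit}\,(1), the
vectors $Y_u(Y_ve_\ba)$ and $(Y_uY_v)e_\ba$ are both zero or both non-zero,
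and in the second case they agree by~\eqref{eq:cocycle}. So $V$ is an
$A$-module.

Let $0\ne x\in A$. By Lemma~\ref{le:fit}\,(2), some $w$ in the support of
$x$ fits some ordering $\ba$. By Lemma~\ref{le:fit}\,(3), as $u$ runs over
the elements that fit $\ba$, the vectors $Y_ue_\ba$ are distinct members of
the monomial $k$-basis of $V$. Therefore $xe_\ba\ne0$.
\end{proof}

We may thus regard $A$ as a subalgebra of $\End_S(V)=\Mat_{n!}(S)$. Write
$E_{\bb\ba}$ for the matrix unit that takes $e_\ba$ to $e_\bb$ and kills the
other basis elements.

\begin{proof}[Proof of Theorem~\ref{th:matrix}]
(a) A function $r\colon\bZ/n\to\bZ$ with sum zero defines a translation
$t_r\in W$ by $t_r(a)=a+nr(a)$. It fixes every ordering, and
$c_{t_r}(a,b)=r(b)-r(a)$. So $t_r$ fits $\ba$ exactly when
$r(a_1)\le\dots\le r(a_n)$.

Take integers $\lambda_1\le\dots\le\lambda_n$ with sum zero, and let $r$ run
over the distinct functions whose list of values is a rearrangement of
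$\lambda$. For each $\ba$, exactly one of these $t_r$ fits $\ba$, namely the
one with $r(a_j)=\lambda_j$ for all $j$. Hence
\begin{equation}\label{eq:orbit}
\sum_rY_{t_r}=X_1^{\lambda_2-\lambda_1}\cdots
X_{n-1}^{\lambda_n-\lambda_{n-1}}\,I.
\end{equation}
If $\lambda$ consists of $j$ entries $j-n$ followed by $n-j$ entries $j$,
this is $X_j^nI$.

(b) Given orderings $\ba$ and $\bb$, represent their entries by
$1,\dots,n$, and define $w\in W$ by
\[ w(a_j)=b_j+n(2j-n-1)\qquad(1\le j\le n). \]
This does give an element of $W$, since the numbers $2j-n-1$ sum to zero,
and we have $w\ba=\bb$. For $i<j$ we have $w(a_j)-w(a_i)>n$ and $a_j-a_i<n$,
so $c_w(a_i,a_j)>0$. Thus $w$ fits $\ba$. Any other ordering reverses one of
these pairs, so $w$ does not fit it. Hence $Y_w$ is a monomial multiple of
$E_{\bb\ba}$.
\end{proof}

\section{Ring theory and simple modules}\label{se:modules}

Let $s_m=\sum_{\sigma\in\sym{m}}\sgn(\sigma)\,
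x_{\sigma(1)}\cdots x_{\sigma(m)}$ be the standard polynomial. The
Amitsur--Levitzki theorem~\cite{AL}, see also~\cite[\S13.3]{MR}, says that
for a non-zero commutative ring $T$,
\begin{equation}\label{eq:AL}
s_{2m}\text{ vanishes on }\Mat_d(T)\quad\Longleftrightarrow\quad d\le m.
\end{equation}
The PI degree of a prime PI algebra is the least $m$ for which $s_{2m}$
vanishes on it, see~\cite[\S13.6]{MR}.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Put $N=n!$ and $P=k[X_1^n,\dots,X_{n-1}^n]$. Identifying elements of $S$
with scalar matrices, Theorem~\ref{th:matrix}\,(a) gives
\[ P\subseteq A\subseteq\Mat_N(S), \]
with $P$ central. By Theorem~\ref{th:matrix}\,(b), setting every $X_j$ equal
to $1$ gives a surjective homomorphism
\[ \pi\colon A\to\Mat_N(k). \]

(1) The ring $P$ is Noetherian and $\Mat_N(S)$ is a finitely generated
$P$-module, so $A$ is a Noetherian $P$-module. One-sided ideals of $A$ are
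$P$-submodules, so $A$ is left and right Noetherian. It is generated by the
$Y_i$, and it satisfies $s_{2N}$ by~\eqref{eq:AL}.

(2) A simple $A$-module $M$ is cyclic, hence finitely generated over $P$. So
it has a simple quotient as a $P$-module, and $\mfm M\ne M$ for some maximal
ideal $\mfm$ of $P$. As $\mfm M$ is an $A$-submodule, it is zero. Thus $M$
is finite dimensional over $P/\mfm$, which is finite dimensional over $k$ by
the Nullstellensatz.

(3) Let $x,y\in A$ be non-zero, with non-zero entries $x_{\ba\bb}$ and
$y_{\bc\bd}$. Choose a monomial $f$ with $fE_{\bb\bc}\in A$. The $(\ba,\bd)$
entry of $x(fE_{\bb\bc})y$ is $x_{\ba\bb}fy_{\bc\bd}\ne0$, so $A$ is prime.
It satisfies $s_{2N}$, while for $m<N$ its quotient $\Mat_N(k)$ does not
satisfy $s_{2m}$. So the PI degree is $N$.

(4) The surjection $\pi$ makes $k^N$ an absolutely simple $A$-module. Now
let $M$ be any simple module. By (2) and Schur's lemma, $\End_A(M)$ is a
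finite dimensional division algebra over $k$. Let $F$ be a maximal subfield
of it. Then $F$ is its own centraliser in $\End_A(M)$, so $M$ is a simple
$F\otimes_kA$-module with endomorphism ring $F$. By the density theorem,
$F\otimes_kA\to\End_F(M)$ is surjective. Since $s_{2N}$ is multilinear and
vanishes on $A$, it vanishes on $\End_F(M)$, and~\eqref{eq:AL} gives
$\dim_FM\le N$. If $k$ is algebraically closed then $F=k$.
\end{proof}

\begin{remark}
Since $A$ is prime, for any $u,v\in W$ there is a $w$ with
$Y_uY_wY_v\ne0$, that is, with $\ell(uwv)=\ell(u)+\ell(w)+\ell(v)$. This
is~\cite[Theorem~1.4]{BL}.
\end{remark}

\section{\texorpdfstring{The centre of $A$}{The centre of A}}

The matrices also explain the description of the centre and of the generic
simple modules in~\cite[\S\S5--7]{BL}, where the identification of the
centre with the span of the sums~\eqref{eq:orbit} is credited to Lam. Grade
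$S$ by $\bZ/n$ with $X_j$ in degree $j$, let $R$ be the part of degree zero,
and put $z=(X_1\cdots X_{n-1})^n$.

\begin{proposition}
The centre of $A$ is $R$, and $A[z^{-1}]\cong\Mat_{n!}(R[z^{-1}])$. In
particular, $A/\mfm A\cong\Mat_{n!}(R/\mfm)$ for every maximal ideal $\mfm$
of $R$ not containing $z$.
\end{proposition}
\begin{proof}
For any integers $\lambda_1,\dots,\lambda_n$ we have
$\sum_{j<n}j(\lambda_{j+1}-\lambda_j)=n\lambda_n-\sum_j\lambda_j$. So the
monomials in~\eqref{eq:orbit} are exactly those of degree zero, and
$R\subseteq A$.

If $w\ba=w'\ba$ then $w'=wt_r$ for some $r$, and
$c_{w'}(a,b)=c_w(a,b)+r(b)-r(a)$. By the same identity, with
$\lambda_j=r(a_j)$, the $(\bb,\ba)$ entries of all elements of $A$ are
homogeneous of one degree $d(\bb,\ba)$. Multiplying the elements in
Theorem~\ref{th:matrix}\,(b) shows that
$d(\bc,\bb)+d(\bb,\ba)=d(\bc,\ba)$, and in particular $d(\ba,\ba)=0$. A
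central element commutes with a non-zero multiple of each matrix unit, so it
is a scalar matrix, and hence lies in $R$.

Monomials are invertible in $S[z^{-1}]$, so each homogeneous part of this
ring is generated over $R[z^{-1}]$ by any monomial in it. By
Theorem~\ref{th:matrix}\,(b), $A[z^{-1}]$ therefore consists of all matrices
over $S[z^{-1}]$ whose $(\bb,\ba)$ entry has degree $d(\bb,\ba)$. Fix $\bc$,
and choose monomials $g_\ba$ of degree $d(\ba,\bc)$. The elements
$g_\bb g_\ba^{-1}E_{\bb\ba}$ form an $R[z^{-1}]$-basis of $A[z^{-1}]$ and
multiply as matrix units.
\end{proof}

\section{\texorpdfstring{Examples: The cases $\tilde A_1$ and $\tilde A_2$}
{Examples}}

For a generator, formula~\eqref{eq:action} reads as follows. If $i$ comes
before $i+1$ in $\ba$, then $Y_i$ kills $e_\ba$. Otherwise it exchanges
these two entries, with a factor $X_j$ if they occupy positions $j$ and
$j+1$, and with no factor if they are not adjacent.

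For $n=2$, in the basis $e_{12},e_{21}$, we obtain
\[ Y_0=\begin{pmatrix}0&0\\X_1&0\end{pmatrix},\qquad
Y_1=\begin{pmatrix}0&X_1\\0&0\end{pmatrix},\qquad
Y_1Y_0+Y_0Y_1=X_1^2I. \]

For $n=3$, writing the residue $0$ as $3$, the non-zero values are
\begin{align*}
Y_0e_{123}&=e_{321},&Y_0e_{132}&=X_1e_{312},&Y_0e_{213}&=X_2e_{231},\\
Y_1e_{231}&=e_{132},&Y_1e_{213}&=X_1e_{123},&Y_1e_{321}&=X_2e_{312},\\
Y_2e_{312}&=e_{213},&Y_2e_{321}&=X_1e_{231},&Y_2e_{132}&=X_2e_{123}.
\end{align*}
For instance, $Y_1Y_2Y_1Y_0=X_1X_2E_{123,123}$. Setting $X_1=X_2=1$ gives an
absolutely simple module of dimension six over any field.

\end{document}
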